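\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ta}{\oplus}
\newcommand{\tp}{\odot}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\title{A Short Proof of the\\ Tropical Effective Nullstellens\"atze}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grigoriev and Podolskii proved that a system of tropical polynomials has a root exactly when its Macaulay linear system, truncated at an explicit degree, has a solution. We derive this theorem, both with and without $\infty$ in the semiring, from the maximization of a strictly concave function and one pigeonhole argument.

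For $k$ polynomials of degree at most $d$ in $n$ variables over $\R\cup\{\infty\}$, the proof lowers the truncation degree from $\mathrm{poly}(n,k,d)(4d)^{\min(n,k)}$ to $kd^{\min(n,k)+1}$. The base $d$ is optimal. The same argument gives the primary Nullstellensatz without linear duality, and it extends to min-plus systems.
\end{abstract}

\tableofcontents

\section{Introduction}

In the \emph{tropical semiring} $\R$, or $\R_\infty=\R\cup\{+\infty\}$, the sum of two elements is their minimum and their product is their ordinary sum. A tropical polynomial is thus a minimum of finitely many affine functions, its monomials. Its roots are the points where two monomials tie for the minimum or where all monomials are infinite.

Let $F=\{f_1,\dots,f_k\}$ be a system of tropical polynomials in $n$ variables, of degrees $d_1,\dots,d_k\le d$. Multiply the $f_i$ by monomials in all ways that keep the degree at most $N$, and regard each power product of the variables as a new unknown. The result is the Macaulay linear system of $F$. Grigoriev~\cite{G12} conjectured that for a suitably bounded $N$ this system is solvable only if $F$ has a root, and proved it for $n=1$.

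Grigoriev and Podolskii~\cite{GP18} settled the conjecture. Their \emph{tropical dual Nullstellensatz} holds with
\begin{equation}\label{eq:old}
N=(n+2)(d_1+\dots+d_k)
\quad\text{and}\quad
N=2(n+2)^2k\,(4d)^{\min(n,k)+2}
\end{equation}
over $\R$ and over $\R_\infty$, respectively. Over $\R$ their proof studies how translates of Newton polytopes touch a dilated Minkowski sum. Over $\R_\infty$ it passes to an auxiliary system of about $nk$ polynomials, whose roots are analyzed by a long inductive estimate. They then obtain a \emph{primary} form, a certificate that there is no root, from a linear duality based on mean payoff games.

Akian, B\'ereau and Gaubert~\cite{ABG} found a second proof over $\R$, based on the construction of Canny and Emiris~\cite{CE93} as refined by Sturmfels~\cite{S94}. It gives $N=d_1+\dots+d_k$, and finer bounds in terms of Newton polytopes. This is the work closest to ours. It does not treat roots with infinite coordinates, and over $\R_\infty$ we know of no proof other than the original one.

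\paragraph{Our results.}
We prove the dual and primary theorems together, with
$$
N=d_1+\dots+d_k \ \text{ over } \R,
\qquad
N=k\,d^{\min(n,k)+1}\ \text{ over } \R_\infty,
$$
and with any larger $N$, in particular with the values~\eqref{eq:old}. The first bound is that of~\cite{ABG}. The second appears to be new. The whole proof is in Section~\ref{sec:tropical} and uses no outside results beyond elementary calculus. It needs no polytopes, subdivisions or generic perturbations.

\paragraph{Our techniques.}
Over $\R$, let $g$ be the tropical product of the $f_i$ and let $\rho$ be a fixed strictly convex function of small slope. For a lattice point $I$ we maximize $g(z)-\ip{I}{z}-\rho(z)$. If $F$ has no root, the maximizer is not a root of some $f_i$, and this selects a multiple of $f_i$. Uniqueness of maximizers shows that the selected multiples form a certificate.

Over $\R_\infty$ the certificate must also have a constant monomial. We get one by weighting each factor of $g$ and capping it with a constant. A pigeonhole argument shows that a point which is a root of all the $f_i$ below the cap becomes a root of $F$ when its large coordinates are replaced by $\infty$.

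Several ideas are borrowed. The use of the product of the $f_i$ as an envelope comes from~\cite{GP18}, as does the plan of forcing constant terms and later sending coordinates to $\infty$. Selecting one row per lattice point, so as to get a nonsingular square submatrix, is the strategy of~\cite{ABG}. The penalty $\rho$, a standard device in convex optimization, replaces their generic shift and mixed subdivision. Our Lemma~\ref{lem:round} can be read as a tropical \L ojasiewicz inequality, and an inequality of that kind underlies Brownawell's classical effective Nullstellensatz~\cite{B87}.

\paragraph{Other works on tropical Nullstellensatz.}
The theorems of~\cite{SI07,BE17,JM18} concern radicals and congruences rather than truncated Macaulay systems. The results of~\cite{GP18} are used in the Nullstellensatz for tropical ideals~\cite{MR18}, and they are the basis of tropical proof systems~\cite{AGH25,HS26}.

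\medskip
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the theorems. The tropical case is proved in Section~\ref{sec:tropical}. Section~\ref{sec:minplus} adapts the proof to min-plus systems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Tropical and min-plus polynomials.}
We write $a\ta b=\min(a,b)$ and $a\tp b=a+b$. For $A\in\Z^n$ let $|A|=A_1+\dots+A_n$. For $A\in\Z^n_+$ let $x^A=\ip{A}{x}$, with the convention $0\cdot\infty=0$. A \emph{tropical polynomial} is an expression
$$
f(x)=\bigoplus_A c_A\tp x^A=\min_A\bigl(c_A+\ip{A}{x}\bigr),\qquad c_A\in\R,
$$
where $A$ runs over a finite nonempty subset of $\Z^n_+$, the \emph{exponents} of $f$. Monomials with coefficient $\infty$ are omitted, and so are polynomials having no other monomials. The degree of $f$ is the largest $|A|$. On $\R^n$ the function $f$ is concave and nondecreasing in each variable. Tropical multiplication of polynomials adds both the functions and the degrees.

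A monomial of $f$ is \emph{minimal at} $x$ if its value there is $f(x)$. A point $x\in\R_\infty^n$ is a \emph{root} of $f$ if $f(x)=\infty$ or at least two monomials are minimal at $x$. A \emph{min-plus polynomial} is a pair $(f,f')$ of tropical polynomials, one of which may be the empty sum $\infty$. Its degree is that of $f\ta f'$, and its roots are the points where $f(x)=f'(x)$. A root of a system is a common root of its members.

\paragraph{Macaulay systems.}
The Macaulay system $M_N$ of a tropical system $F$ has an unknown $y_I$ for each $I\in\Z^n_+$ with $|I|\le N$. For each $f_i=\bigoplus_A c_A\tp x^A$ in $F$ and each $J\in\Z^n_+$ with $|J|+\deg f_i\le N$ it has the row
$$
\min_A\,(c_A+y_{J+A}),
$$
which corresponds to $x^J\tp f_i$. A vector $y$ is a \emph{solution} if in every row the minimum is infinite or is attained at least twice. Over $\R$ all $y_I$ must be finite. Over $\R_\infty$ the system is non-homogeneous, that is, we require $y_0=0$.

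For a min-plus system, each row is the equation between the two such minima that correspond to $x^J\tp f_i$ and $x^J\tp f_i'$.

\section{Results Statements}\label{sec:results}

Throughout, $F$ consists of $k\ge1$ polynomials in $n\ge1$ variables, of degrees $d_1,\dots,d_k$. We put $d=\max_i d_i$ and $m=\min(n,k)$. Systems of constants are trivial, so we assume $d\ge1$.

\begin{theorem}[Tropical Dual Nullstellensatz]\label{thm:dual}
Let $F$ be a system of tropical polynomials.
\begin{enumerate}
\item[(i)] For every $N\ge d_1+\dots+d_k$, the system $F$ has a root over $\R$ iff $M_N$ has a solution over $\R$.
\item[(ii)] For every $N\ge kd^{m+1}$, the system $F$ has a root over $\R_\infty$ iff $M_N$ has a solution over $\R_\infty$.
\end{enumerate}
\end{theorem}

For $n=k\ge3$ and $d\ge2$, an example in~\cite[Section~4.6]{GP18} has no root over $\R_\infty$, while its Macaulay system is solvable for $N=d^{n-2}-1$. So for these parameters the bound in~(ii) is within a factor $nd^3$ of the best possible.

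The primary form uses the following notion from~\cite{GP18}.

\begin{definition}
A \emph{combination} of $F$ is a finite nonempty tropical sum $p$ of polynomials $\lambda\tp x^J\tp f_i$, where $\lambda\in\R$ and $J\in\Z^n_+$. A summand \emph{owns} an exponent $I$ of $p$ if its coefficient at $I$ is strictly smaller than that of every other summand. The combination is \emph{nonsingular} if every exponent of $p$ has an owner and no summand owns two exponents.
\end{definition}

\begin{theorem}[Tropical Primary Nullstellensatz]\label{thm:primary}
Let $F$ be a system of tropical polynomials.
\begin{enumerate}
\item[(i)] $F$ has no root over $\R$ iff it has a nonsingular combination of degree at most $d_1+\dots+d_k$.
\item[(ii)] $F$ has no root over $\R_\infty$ iff it has a nonsingular combination of degree at most $kd^{m+1}$ with a constant monomial.
\end{enumerate}
\end{theorem}

A combination of a min-plus system is a nonempty componentwise tropical sum of pairs $(\lambda\tp x^J\tp f_i,\ \lambda\tp x^J\tp f_i')$, where the two sides of any summand may be exchanged.

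\begin{theorem}[Min-Plus Dual and Primary Nullstellensatz]\label{thm:minplus}
Let $F$ be a system of min-plus polynomials. Let $N\ge(n+1)(d_1+\dots+d_k)$ if the semiring is $\R$, and $N\ge(n+1)kd^{m+1}$ if it is $\R_\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $F$ has no root.
\item[(b)] $F$ has a combination $(p,p')$ of degree at most $N$ such that every exponent of $p'$ occurs in $p$ with a strictly smaller coefficient and, over $\R_\infty$, $p$ has a constant monomial.
\item[(c)] $M_N$ has no solution.
\end{enumerate}
\end{theorem}

\section{Tropical Dual and Primary Nullstellens\"atze}\label{sec:tropical}

We prove Theorems~\ref{thm:dual} and~\ref{thm:primary} through the cycle
$$
\text{no root}\ \Rightarrow\ \text{nonsingular combination}\ \Rightarrow\ M_N\text{ unsolvable}\ \Rightarrow\ \text{no root}.
$$
The last two implications are routine and are checked in Subsection~\ref{sec:basic}. The first is proved over $\R$ in Subsection~\ref{sec:envelope} and over $\R_\infty$ in Subsection~\ref{sec:infinite}.

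\subsection{Preliminary definitions and results}\label{sec:basic}

\begin{lemma}\label{lem:easy}
If $F$ has a root, then $M_N$ has a solution. If $F$ has a nonsingular combination $p$ of degree at most $N$ (with a constant monomial, in the case of $\R_\infty$), then $M_N$ has no solution.
\end{lemma}

\begin{proof}
A root $x$ gives the solution $y_I=\ip{I}{x}$.

Now let $w_I$ be the coefficients of $p$ and suppose that $y$ is a solution. Choose an exponent $I$ of $p$ minimizing $w_I+y_I$. This minimum is finite. In the summand that owns $I$, every other exponent $I'$ has a coefficient greater than $w_{I'}$. So the row corresponding to this summand attains its finite minimum only at $I$, a contradiction.
\end{proof}

Let
$$
\rho(z)=\sqrt{1+(z_1^2+\dots+z_n^2)/n}
$$
be the Euclidean length of the vector $(1,z/\sqrt n)$. By the triangle inequality, $\rho$ is strictly convex and $|\rho(z)-\rho(x)|\le\max_j|z_j-x_j|$.

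\begin{definition}
For a tropical polynomial $g$ and $I\in\Z^n$ put
$$
\varphi_{g,I}(z)=g(z)-\ip{I}{z}-\rho(z),\qquad z\in\R^n.
$$
Let $E(g)$ be the set of $I\in\Z^n$ such that $\varphi_{g,I}(z)\to-\infty$ as $\|z\|\to\infty$.
\end{definition}

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item[(a)] $I\in E(g)$ iff $\varphi_{g,I}$ has a local maximizer. Such a point is the unique global maximizer.
\item[(b)] $E(g)$ contains the exponents of $g$, and every $I\in E(g)$ satisfies $I\in\Z^n_+$ and $|I|\le\deg g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\varphi=\varphi_{g,I}$ is continuous and strictly concave. If it tends to $-\infty$, it has a maximizer. Conversely, by strict concavity a local maximizer $x$ is the unique global one. So $\varphi\le\varphi(x)-\varepsilon$ on the unit sphere around $x$, for some $\varepsilon>0$. By concavity, $\varphi\le\varphi(x)-\varepsilon r$ at every distance $r\ge1$ from $x$.

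(b) If $c\tp x^I$ is a monomial of $g$, then $\varphi_{g,I}\le c-\rho$, so $I\in E(g)$. Now let $I\in E(g)$ and let $x$ maximize $\varphi=\varphi_{g,I}$. Then
\begin{align*}
0&>\varphi(x+e_j)-\varphi(x)\ge -I_j-1,\\
0&>\varphi\bigl(x-(1,\dots,1)\bigr)-\varphi(x)\ge-\deg g+|I|-1,
\end{align*}
where $e_j$ is the $j$-th unit vector. As $I$ is integral, $I_j\ge0$ and $|I|\le\deg g$.
\end{proof}

\subsection{The enveloping polynomial}\label{sec:envelope}

Fix an integer $D\ge0$ and a cap $C\in\R_\infty$, and let $\ell(x)=0\ta x_1\ta\dots\ta x_n$. We say that $f_i$ is \emph{visible} at $x\in\R^n$ if
$$
f_i(x)+D\,\ell(x)<C.
$$
A point $x\in\R^n$ is a \emph{weak root} of $F$ if it is a root of every $f_i$ visible at $x$. For $D=0$ and $C=\infty$, weak roots are just roots over $\R$.

\begin{lemma}\label{lem:main}
If $F$ has no weak root, then it has a nonsingular combination of degree at most $d_1+\dots+d_k+kD$. If $C$ is finite, this combination has a constant monomial.
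\end{lemma}

\begin{proof}
Consider the polynomial
$$
g=\bigodot_{i=1}^k\bigl(C\ta(\ell^{\tp D}\tp f_i)\bigr)
$$
of degree $d_1+\dots+d_k+kD$. For $I\in E(g)$ let $w_I=\max_z\varphi_{g,I}(z)$. For each such $I$ we construct a polynomial $p_I=\lambda\tp x^J\tp f_i$ with the following property:
\begin{quote}
$(*)$ the coefficient of $p_I$ at $I$ is $w_I$, and every other exponent $I'$ of $p_I$ lies in $E(g)$ and has a coefficient greater than $w_{I'}$.
\end{quote}
This suffices. Indeed, the exponents of $\bigoplus_{I\in E(g)}p_I$ then form the set $E(g)$, and $p_I$ owns $I$ and nothing else. By Lemma~\ref{lem:E}(b) this sum is finite and nonempty, and its degree is at most $\deg g$. If $C$ is finite, then $0$ is an exponent of $g$, so $0\in E(g)$.

Fix $I\in E(g)$ and let $\xi$ maximize $\varphi_{g,I}$. Since $\xi$ is not a weak root, some $f_i=\bigoplus_B c_B\tp x^B$ is visible at $\xi$ and has only one minimal monomial $c_A\tp x^A$ there. Put $J=I-A$. Let $h$ be obtained from $g$ by replacing the $i$-th factor with $\ell^{\tp D}$. Since $f_i$ is visible at $\xi$,
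$$
g(z)\le f_i(z)+h(z)\ \text{ for all $z$, with equality near $\xi$.}
$$
Near $\xi$ we also have $f_i(z)=c_A+\ip{A}{z}$, and hence $\varphi_{g,I}(z)=c_A+\varphi_{h,J}(z)$. Thus $\xi$ is a local maximizer of $\varphi_{h,J}$. By Lemma~\ref{lem:E} it is the unique global maximizer, and $J\in E(h)\subseteq\Z^n_+$. Put
$$
\lambda=\varphi_{h,J}(\xi),\qquad p_I=\lambda\tp x^J\tp f_i .
$$
The coefficient of $p_I$ at $I$ is $c_A+\lambda=w_I$.

Let $B\ne A$ be another exponent of $f_i$. For all $z$,
\begin{equation}\label{eq:key}
\varphi_{g,J+B}(z)\le\bigl(f_i(z)-\ip{B}{z}\bigr)+\varphi_{h,J}(z).
\end{equation}
The first term on the right is at most $c_B$, strictly so for $z=\xi$. The second is at most $\lambda$, strictly so for $z\ne\xi$, and it tends to $-\infty$. Therefore $J+B\in E(g)$, and evaluating~\eqref{eq:key} at the maximizer of the left side gives $w_{J+B}<c_B+\lambda$. This proves~$(*)$.
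\end{proof}

Taking $D=0$ and $C=\infty$ closes the cycle over $\R$. This proves part~(i) of Theorems~\ref{thm:dual} and~\ref{thm:primary}.

\subsection{The semiring $\R_\infty$}\label{sec:infinite}

Adding a constant to all coefficients of a polynomial affects none of our statements. So we may assume that all coefficients of $F$ lie in an interval $[0,\Delta]$. Choose
\begin{equation}\label{eq:CD}
D=d^{m+1}-d,\qquad C=(m+1)\Delta d^{m+1}+1.
\end{equation}

\begin{lemma}\label{lem:round}
If $F$ has a weak root for the parameters~\eqref{eq:CD}, then it has a root over $\R_\infty$.
\end{lemma}

\begin{proof}
Let $x$ be a weak root. Put $t=-\ell(x)\ge0$ and $u_j=x_j+t\ge0$. For every monomial $c\tp x^A$ occurring in $F$ we have
\begin{equation}\label{eq:homog}
c+\ip{A}{x}+dt=c+\sum_jA_ju_j+(d-|A|)\,t,
\end{equation}
and all terms on the right are nonnegative.

For $s=0,\dots,m+1$ let $T_s=d^s(t+s\Delta)$, so that $t\le T_s$ and $dT_s+\Delta\le T_{s+1}$. Obtain $x^{(s)}$ from $x$ by replacing $x_j$ with $\infty$ whenever $u_j>T_s$, and let
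$$
L_s=\{\,i : f_i(x^{(s)})<\infty\,\}.
$$
Then $L_0\subseteq\dots\subseteq L_{m+1}$. Each strict inclusion adds a polynomial and requires a new finite coordinate, so at most $\min(n,k)=m$ of these $m+1$ inclusions are strict. Fix $s\le m$ with $L_s=L_{s+1}$. We claim that $x^{(s+1)}$ is a root of every $f_i$.

If $i\notin L_{s+1}$, this holds because $f_i(x^{(s+1)})=\infty$. Otherwise $i\in L_s$, so some monomial of $f_i$ involves only variables with $u_j\le T_s$. By~\eqref{eq:homog},
\begin{equation}\label{eq:small}
f_i(x)+dt\le\Delta+dT_s\le T_{s+1}.
\end{equation}
It follows that
$$
f_i(x)+D\,\ell(x)=f_i(x)+dt-d^{m+1}t\le T_{m+1}-d^{m+1}t<C.
$$
So $f_i$ is visible at $x$, and it has two minimal monomials there. By~\eqref{eq:homog} and~\eqref{eq:small}, they involve only variables with $u_j\le T_{s+1}$. When we pass from $x$ to $x^{(s+1)}$, these two monomials keep their value and no monomial decreases. Hence $x^{(s+1)}$ is a root of $f_i$.
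\end{proof}

If $F$ has no root over $\R_\infty$, then by Lemma~\ref{lem:round} it has no weak root. Lemma~\ref{lem:main} now gives a nonsingular combination with a constant monomial, of degree at most $k(d+D)=kd^{m+1}$. This closes the cycle over $\R_\infty$ and completes the proof of Theorems~\ref{thm:dual} and~\ref{thm:primary}.

\section{Min-plus Dual and Primary Nullstellens\"atze}\label{sec:minplus}

A violated min-plus equation may have several minimal monomials, all on the same side, so we need a rule for choosing the exponent $A$. Following~\cite{GP18}, we dilate the envelope and take a point of largest weight in Carath\'eodory's theorem. A related step in~\cite{ABG} uses the Shapley--Folkman theorem.

Recall that $v$ is a \emph{supergradient} of a concave function $\psi$ at $\xi$ if $\xi$ maximizes $\psi(z)-\ip{v}{z}$. We use three standard facts from convex analysis (see~\cite{R70}):
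\begin{itemize}
\item the supergradients of a sum of finite concave functions on $\R^n$ are the sums of their supergradients;
\item the supergradients at $\xi$ of a minimum of finitely many affine functions form the convex hull of the gradients of those that are minimal at $\xi$;
\item a point of $\conv S$, where $S\subseteq\R^n$, is a convex combination of at most $n+1$ points of $S$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:minplus}]
A root $x$ gives the solution $y_I=\ip{I}{x}$, so (c) implies (a). A solution $y$ gives equal values to the linear forms in $y$ corresponding to $p$ and $p'$. Under (b) the first value is finite and smaller than the second. So (b) implies (c).

Assume (a). Choose $D$ and $C$ as in the tropical case and put $q_i=f_i\ta f_i'$. Call $x\in\R^n$ a weak root if $f_i(x)=f_i'(x)$ whenever $q_i$ is visible at $x$. There is no weak root. Over $\R$ this is (a). Over $\R_\infty$, apply the proof of Lemma~\ref{lem:round} to a weak root $x$ and the polynomials $q_i$. For each $i$ it shows that either $q_i(x^{(s+1)})=\infty$, or $q_i$ is visible at $x$ and all monomials of $f_i$ and $f_i'$ with value $q_i(x)$ keep this value at $x^{(s+1)}$. Thus $x^{(s+1)}$ would be a root of $F$.

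Now let
$$
g=\bigodot_{i=1}^k\bigl(C\ta(\ell^{\tp D}\tp q_i)\bigr)^{\tp(n+1)},
$$
so that $\deg g\le N$. For $I\in E(g)$ let $\xi$ maximize $\varphi_{g,I}$, with maximum $w_I$. Choose $i$ such that $q_i$ is visible at $\xi$ and, after exchanging the sides if necessary, $f_i(\xi)<f_i'(\xi)$. Obtain $r$ from $g$ by replacing each of the $n+1$ copies of the $i$-th factor with $\ell^{\tp D}$, and put $h=q_i^{\tp n}\tp r$. Then $g\le q_i+h$, with equality near $\xi$. So $\xi$ maximizes the concave function $(n+1)q_i+\varphi_{r,I}$.

Let $S$ be the set of exponents of the monomials of $q_i$ that are minimal at $\xi$. All these monomials come from $f_i$. By the first two facts, $\xi$ maximizes $(n+1)\ip{v}{z}+\varphi_{r,I}(z)$ for some $v\in\conv S$. By the third, $v$ is a convex combination of points of $S$ in which some $A$ has weight at least $1/(n+1)$. Hence $(n+1)v=A+nv'$ with $v'\in\conv S$. For $J=I-A$ we get
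$$
\varphi_{h,J}(z)=n\bigl(q_i(z)-\ip{v'}{z}\bigr)+\bigl((n+1)\ip{v}{z}+\varphi_{r,I}(z)\bigr),
$$
and $\xi$ maximizes both terms. By Lemma~\ref{lem:E}, $J\in E(h)\subseteq\Z^n_+$. Put $\lambda=\varphi_{h,J}(\xi)$ and
$$
(p_I,p_I')=(\lambda\tp x^J\tp f_i,\ \lambda\tp x^J\tp f_i').
$$
The coefficient of $p_I$ at $I$ is $q_i(\xi)-\ip{A}{\xi}+\lambda=w_I$.

For any monomial $c\tp x^B$ of $f_i$ or $f_i'$, inequality~\eqref{eq:key} holds with $q_i$ in place of $f_i$. It gives $J+B\in E(g)$ and $w_{J+B}\le c+\lambda$. For monomials of $f_i'$ the last inequality is strict, because $q_i(\xi)-\ip{B}{\xi}<c$. So $p=\bigoplus_I p_I$ has exponent set $E(g)$ and coefficients $w_I$, while $p'=\bigoplus_I p_I'$ has its exponents in $E(g)$ and strictly larger coefficients. Over $\R_\infty$ the cap $C$ is finite, so $0\in E(g)$. This proves (b).
\end{proof}

\begin{remark}
All three theorems also hold over $\Q$ and $\Q\cup\{\infty\}$. Suppose that a system with rational coefficients has a real root. Fix its infinite coordinates and the ties among minimal monomials that make it a root. The remaining conditions are linear equations and inequalities over $\Q$, so there is a rational root. The conditions on combinations are strict inequalities, so the multipliers $\lambda$ can be replaced by nearby rationals.
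\end{remark}

\end{document}
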